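\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\nn{\mathbf{n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\title{Pleijel's theorem for Neumann and Robin eigenfunctions\\
via the distance to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L\'ena's theorem that Pleijel's asymptotic bound on the number of nodal domains holds for Neumann and Robin eigenfunctions in every dimension $n\ge2$. Multiplied by the distance to the boundary, an eigenfunction becomes a Dirichlet test function on each of its nodal domains. This leads to a single inequality, satisfied by all the nodal domains, and the theorem follows by summation. The proof needs no classification of the nodal domains, no reflection, no regularity of eigenfunctions at the boundary and no auxiliary small parameter. It applies to Lipschitz domains and to bounded Robin coefficients of either sign.
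\end{abstract}

\section{Introduction}

\subsection{Problem and results}

Throughout, $\Omega\subset\RR^n$, $n\ge2$, is a bounded connected open set with Lipschitz boundary. We write $(\mu_k)_{k\ge1}$ and $(\lambda_k)_{k\ge1}$ for its Neumann and Dirichlet eigenvalues, in non-decreasing order and repeated according to multiplicity. Eigenfunctions are taken real-valued, and they are smooth inside $\Omega$. The \emph{nodal domains} of an eigenfunction $u$ are the connected components of $\{x\in\Omega\,;\,u(x)\ne0\}$. Let $\nu_k^N(\Omega)$ and $\nu_k^D(\Omega)$ be the largest number of nodal domains of an eigenfunction for $\mu_k$ and for $\lambda_k$, respectively.

By a theorem of R.~Courant \cite{Cou}, both numbers are at most $k$. In the Dirichlet case, \AA.~Pleijel \cite{Ple} (for $n=2$) and P.~B\'erard and D.~Meyer \cite{BM} (for all $n$) proved that
\[
\limsup_{k\to+\infty}\frac{\nu_k^D(\Omega)}{k}\le
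\gamma(n):=\frac{(2\pi)^n}{\omega_n\Lambda^{\frac n2}}
=\frac{2^{n-2}n^2\,\Gamma\left(\frac n2\right)^2}{j_{\frac n2-1,1}^{\,n}}<1 .
\]
Here $\omega_n$ is the volume of a ball of radius $1$, $\Lambda$ is the first Dirichlet eigenvalue of a ball of volume $1$, and $j_{\frac n2-1,1}$ is the first positive zero of the Bessel function $J_{\frac n2-1}$. I.~Polterovich \cite{Pol} obtained the same bound for Neumann eigenfunctions of piecewise-analytic planar domains, and C.~L\'ena \cite{Len} for $C^{1,1}$ domains of any dimension. Our purpose is to give a simpler proof of L\'ena's theorem, in the following form.

\begin{thm}\label{thmNeu}
For every bounded connected open set $\Omega\subset\RR^n$, $n\ge2$, with Lipschitz boundary,
\[
\limsup_{k\to+\infty}\frac{\nu_k^N(\Omega)}{k}\le\gamma(n).
\]
\end{thm}

In particular, Courant's bound is attained for only finitely many $k$. The proof also covers the Robin condition $\partial_{\nn}u+hu=0$ on $\partial\Omega$, where $\nn$ is the outer unit normal. Let $\nu_k^R(\Omega,h)$ be the corresponding nodal count.

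\begin{thm}\label{thmRob}
For $\Omega$ as in Theorem \ref{thmNeu} and every real-valued $h\in L^\infty(\partial\Omega)$,
\[
\limsup_{k\to+\infty}\frac{\nu_k^R(\Omega,h)}{k}\le\gamma(n).
\]
\end{thm}

These statements contain those of \cite{Len}, where $\partial\Omega$ is $C^{1,1}$ and $h$ is Lipschitz and non-negative. The additional generality is already known. Theorem \ref{thmNeu} is a case of a result of N.~De Ponti, S.~Farinelli and I.~Y.~Violo \cite{DFV} on uniform domains in metric measure spaces. The sign condition on $h$ was removed by A.~Hassannezhad and D.~Sher \cite{HS}, and Theorem \ref{thmRob} is due to K.~Gittins, A.~Hassannezhad, C.~L\'ena and D.~Sher \cite{GHLS}. The last two papers also show that $\gamma(n)$ can be lowered slightly, a refinement that we do not address. Our contribution is the proof.

\subsection{Overview of the paper}

Pleijel's argument is to apply the Faber--Krahn inequality in each nodal domain $D$ and to add up the volumes. For a Neumann eigenfunction $u$ this breaks down when $D$ reaches $\partial\Omega$, since $u$ need not vanish there. The earlier proofs therefore sort the nodal domains into classes, and show that all classes but one are negligible. In \cite{Pol}, this is done by counting the zeros of $u$ on $\partial\Omega$. In \cite{Len,HS}, a partition of unity separates bulk domains from boundary domains, and the latter are straightened and reflected; this step uses $C^1$ regularity up to the boundary and Sard's theorem. The papers \cite{DFV,GHLS} avoid the reflection. They use three classes, a crude Faber--Krahn inequality for mixed boundary conditions, an almost sharp one for small sets lying mostly away from $\partial\Omega$, and successive limits in two small parameters. The recent work of R.~L.~Frank and B.~Helffer on degenerate operators \cite{FH26} also proceeds by sorting the nodal domains.

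We treat all the nodal domains in the same way. Set
\[
d(x):=\operatorname{dist}(x,\partial\Omega).
\]
The product $du$ vanishes on the whole of $\partial D$, so the usual Faber--Krahn inequality applies to it. The error made in passing from $u$ to $du$ is bounded by an integral over $D$, and can therefore be summed just like the volume.

\begin{prop}\label{propMain}
Let $u$ be a Neumann eigenfunction with eigenvalue $\mu>0$. Every nodal domain $D$ of $u$ satisfies
\begin{equation}\label{eqMain}
1\le\Big(\frac\mu\Lambda\Big)^{\frac n2}|D|
+\frac n2\,S^n\big(1+2\sqrt\mu\big)^n\int_D\frac{dx}{1+\mu d^2},
\end{equation}
where $S$ depends only on $\Omega$ (it is the constant in the Sobolev inequality \eqref{eqSob}).
\end{prop}

The only information that we need on nodal domains is the following elementary fact, which involves no regularity of $\partial D$ or $\partial\Omega$.

\begin{prop}\label{propRes}
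Let $u\in H^1(\Omega)\cap C^1(\Omega)$, let $D$ be a connected component of $\{u\ne0\}$, and set $v:=u\mathbf 1_D$. Then $v\in H^1(\Omega)$ with $\nabla v=\mathbf 1_D\nabla u$, and $dv\in H^1_0(D)$.
\end{prop}

Several ingredients are borrowed. Restriction results like Proposition \ref{propRes} are well known; see \cite[Section 2]{FH24}, which follows \cite{MP}, and \cite{DFV}. The identity behind \eqref{eqEnergy} below is the classical IMS localization formula, applied to nodal counting by P.~Charron and C.~L\'ena \cite{CL}. Sobolev inequalities are used to control the exceptional nodal domains in \cite{DFV,FH26}. As in \cite{Len}, we need Weyl's law only for the Dirichlet eigenvalues. What appears to be new is the use of $d$ itself in place of a cut-off function, and the resulting inequality \eqref{eqMain}.

Section \ref{secProof} contains the proofs of Proposition \ref{propMain} and Theorem \ref{thmNeu}. In Section \ref{secAux} we prove Proposition \ref{propRes} and recall why the Sobolev inequality holds. Section \ref{secRob} deals with the Robin condition.

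\section{Proof of the main theorem}\label{secProof}

\subsection{Preliminaries}

We use three textbook results. The first is the Faber--Krahn inequality \cite[Section 3.2]{Hen}: for every non-empty bounded open set $D\subset\RR^n$,
\begin{equation}\label{eqFK}
\Lambda|D|^{-\frac2n}\int_Df^2\,dx\le\int_D|\nabla f|^2\,dx,
\qquad f\in H^1_0(D).
\end{equation}
The second is Weyl's law for $(\lambda_k)$ \cite[Theorem XIII.78]{RS}. Since $\mu_k\le\lambda_k$ by the min-max principle, it gives
\begin{equation}\label{eqWeyl}
\limsup_{k\to+\infty}\frac{\mu_k^{\frac n2}}k
\le\lim_{k\to+\infty}\frac{\lambda_k^{\frac n2}}k
=\frac{(2\pi)^n}{\omega_n|\Omega|}.
\end{equation}
The third is the Sobolev inequality \cite[Theorem 4.12]{AF}, for which any constant $S=S(\Omega)$ will do:
\begin{equation}\label{eqSob}
\|f\|_{L^{\frac n{n-1}}(\Omega)}\le S\int_\Omega\big(|f|+|\nabla f|\big)\,dx,
\qquad f\in W^{1,1}(\Omega).
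\end{equation}

Fix $u$, $\mu$ and $D$ as in Proposition \ref{propMain}. Normalize $u$ so that $\int_Du^2\,dx=1$, and set
\[
v:=u\mathbf 1_D,\qquad \rho:=1+\mu d^2,\qquad E:=\int_D\rho v^2\,dx\ge1 .
\]
The eigenvalue equation means that $\int_\Omega\nabla u\cdot\nabla f\,dx=\mu\int_\Omega uf\,dx$ for all $f\in H^1(\Omega)$. By Proposition \ref{propRes}, we may take $f=v$ and $f=d^2v$. This yields
\begin{equation}\label{eqTest}
\int_D|\nabla v|^2\,dx=\mu
\qquad\text{and}\qquad
\int_D\nabla v\cdot\nabla(d^2v)\,dx=\mu\int_Dd^2v^2\,dx=E-1 .
\end{equation}

\subsection{First main step: multiplication by the distance}

Almost everywhere, $|\nabla(dv)|^2=\nabla v\cdot\nabla(d^2v)+|\nabla d|^2v^2$ and $|\nabla d|\le1$. Hence, by \eqref{eqTest},
\begin{equation}\label{eqEnergy}
\int_D|\nabla(dv)|^2\,dx\le E,
\qquad\text{while}\qquad
\int_D(dv)^2\,dx=\frac{E-1}\mu .
\end{equation}
We apply \eqref{eqFK} to $dv\in H^1_0(D)$, and then Bernoulli's inequality with the exponent $\frac n2\ge1$:
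\begin{equation}\label{eqStep1}
\Big(\frac\mu\Lambda\Big)^{\frac n2}|D|
\ge\Big(1-\frac1E\Big)^{\frac n2}\ge1-\frac n{2E}.
\end{equation}

\subsection{Second main step: the error term}

It remains to bound $1/E$. In $D$ we have
\[
v^2=\big(\rho v^2\big)^{\frac1{n+1}}\,\big(\rho^{-1}\big)^{\frac1{n+1}}\,
\big(|v|^{\frac{2n}{n-1}}\big)^{\frac{n-1}{n+1}},
\]
and the three outer exponents add up to $1$. H\"older's inequality, raised to the power $n+1$, therefore gives
\begin{equation}\label{eqHolder}
1=\Big(\int_Dv^2\,dx\Big)^{n+1}
\le E\,\Big(\int_D\frac{dx}\rho\Big)\,\|v^2\|_{L^{\frac n{n-1}}(\Omega)}^n .
\end{equation}
Since $v\in H^1(\Omega)$, we have $v^2\in W^{1,1}(\Omega)$. By \eqref{eqSob}, the Cauchy--Schwarz inequality and \eqref{eqTest},
\begin{equation}\label{eqSobV}
\|v^2\|_{L^{\frac n{n-1}}(\Omega)}
\le S\int_D\big(v^2+2|v||\nabla v|\big)\,dx\le S\big(1+2\sqrt\mu\big).
\end{equation}
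Thus $1/E\le S^n(1+2\sqrt\mu)^n\int_D\rho^{-1}\,dx$. Inserting this into \eqref{eqStep1} proves Proposition \ref{propMain}.

\subsection{End of the proof}

The nodal domains of an eigenfunction are disjoint subsets of $\Omega$. Summing \eqref{eqMain} over them, we obtain, whenever $\mu_k>0$,
\begin{equation}\label{eqSum}
\nu_k^N(\Omega)\le\mu_k^{\frac n2}\left(\frac{|\Omega|}{\Lambda^{\frac n2}}
+\frac n2\,S^n\Big(2+\frac1{\sqrt{\mu_k}}\Big)^n\int_\Omega\frac{dx}{1+\mu_kd^2}\right).
\end{equation}
Since $d>0$ in $\Omega$ and $\mu_k\to+\infty$, the integral tends to $0$ by dominated convergence. Dividing by $k$ and using \eqref{eqWeyl}, we conclude that
\[
\limsup_{k\to+\infty}\frac{\nu_k^N(\Omega)}k
\le\frac{(2\pi)^n}{\omega_n\Lambda^{\frac n2}}=\gamma(n).
\]
Theorem \ref{thmNeu} is proved.

\section{Proof of the auxiliary results}\label{secAux}

\subsection{Proof of Proposition \ref{propRes}}

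We may assume that $u>0$ in $D$. Let $B\subset\Omega$ be a closed ball, $L:=\max_B|\nabla u|$, and $x,y\in B$. We claim that $|v(x)-v(y)|\le L|x-y|$. This is clear if both points, or neither, lie in $D$. If $x\in D$ and $y\notin D$, the segment $[x,y]$ contains a point $z\in\partial D\cap\Omega$. Then $u(z)=0$, so that $|v(x)-v(y)|=|u(x)-u(z)|\le L|x-y|$.

Thus $v$ is locally Lipschitz in $\Omega$. Its gradient equals $\nabla u$ in the open set $D$, and vanishes almost everywhere on the level set $\{v=0\}=\Omega\setminus D$ \cite[Lemma 7.7]{GT}. Hence $\nabla v=\mathbf 1_D\nabla u$ and $v\in H^1(\Omega)$.

For $t>0$, the locally Lipschitz function $w_t:=(d-t)_+(v-t)_+$ vanishes outside the compact subset $\{x\in\Omega\,;\,d(x)\ge t,\ v(x)\ge t\}$ of $D$, and so belongs to $H^1_0(D)$. As $t\to0$, we have $w_t\to dv$ and $\nabla w_t\to\nabla(dv)$ almost everywhere in $D$, with $|w_t|\le dv$ and $|\nabla w_t|\le v+d|\nabla v|$. By dominated convergence, $w_t\to dv$ in $H^1(D)$, and therefore $dv\in H^1_0(D)$.

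\subsection{The Sobolev and trace inequalities}

Inequality \eqref{eqSob} is standard. We recall a proof only to show that it does not conceal a reflection argument, and to record the trace inequality needed in Section \ref{secRob}. By density, we may take $f\in C^1(\overline\Omega)$.

Choose a smooth vector field $X$ on $\RR^n$ with $X\cdot\nn\ge1$ almost everywhere on $\partial\Omega$. If $\partial\Omega$ is $C^1$, any smooth field uniformly close to $2\nn$ on $\partial\Omega$ will do; for the Lipschitz case see \cite[Proposition 2.2]{GHLS}. The divergence theorem gives, with a constant $T=T(\Omega)$,
\begin{equation}\label{eqTrace}
\int_{\partial\Omega}|f|\,d\sigma\le\int_\Omega\operatorname{div}\big(|f|X\big)\,dx
\le T\int_\Omega\big(|f|+|\nabla f|\big)\,dx .
\end{equation}
The extension of $f$ by zero has distributional gradient $\mathbf 1_\Omega\nabla f\,dx-f\nn\,d\sigma$. Its mollifications $g\in C_c^\infty(\RR^n)$ therefore satisfy
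\[
\|g\|_{L^{\frac n{n-1}}(\RR^n)}\le\int_{\RR^n}|\nabla g|\,dx
\le\int_\Omega|\nabla f|\,dx+\int_{\partial\Omega}|f|\,d\sigma ,
\]
where the first step is the Gagliardo--Nirenberg inequality in $\RR^n$ \cite[Theorem 7.10]{GT}. Passing to the limit and using \eqref{eqTrace}, we get \eqref{eqSob} with $S=1+T$.

\section{The Robin boundary condition}\label{secRob}

The Robin Laplacian is the self-adjoint operator associated with the form
\[
q_h(f,g):=\int_\Omega\nabla f\cdot\nabla g\,dx+\int_{\partial\Omega}hfg\,d\sigma,
\qquad f,g\in H^1(\Omega).
\]
By \eqref{eqTrace} applied to $f^2$, this form is closed and bounded below. Its eigenvalues tend to $+\infty$, because $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. Since $q_h$ agrees with the Dirichlet form on $H^1_0(\Omega)$, the $k$-th eigenvalue is at most $\lambda_k$, and \eqref{eqWeyl} remains valid.

Let $u$ be an eigenfunction with eigenvalue $\mu>0$, so that $q_h(u,f)=\mu\int_\Omega uf\,dx$ for all $f\in H^1(\Omega)$, and keep the notation of Section \ref{secProof}. The equation was used there only to obtain \eqref{eqTest}. The second identity in \eqref{eqTest} is unchanged, because $d^2v$ has zero trace. For the first one, note that $uv=v^2$ in $\Omega$, and that the trace of a product of two $H^1$ functions is the product of their traces (approximate both by functions in $C^1(\overline\Omega)$). Taking $f=v$ thus gives
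\[
\int_D|\nabla v|^2\,dx=\mu-\int_{\partial\Omega}hv^2\,d\sigma .
\]

If $h\ge0$, the right-hand side is at most $\mu$, which is all that \eqref{eqSobV} requires. Proposition \ref{propMain} and the bound \eqref{eqSum} then hold without change. This proves Theorem \ref{thmRob} for $h\ge0$, and in particular the Robin theorem of \cite{Len}.

For $h$ of arbitrary sign, we control the boundary term as in \cite{HS,GHLS}. Set $b:=T\|h\|_{L^\infty(\partial\Omega)}$. Inequality \eqref{eqTrace} applied to $v^2$ gives $\|\nabla v\|_{L^2}^2\le\mu+b\,(1+2\|\nabla v\|_{L^2})$, whence
\[
\|\nabla v\|_{L^2}\le b+\sqrt{\mu+b+b^2}.
\]
This quantity replaces $\sqrt\mu$ in \eqref{eqSobV} and \eqref{eqMain}. It is $O(\sqrt\mu)$ as $\mu\to+\infty$, so the coefficient of the integral in \eqref{eqSum} stays bounded, and the proof ends as before.

{\small
\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

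\bibitem{BM} P.~B\'erard and D.~Meyer, In\'egalit\'es isop\'erim\'etriques et applications, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 15 (1982), 513--541.

\bibitem{CL} P.~Charron and C.~L\'ena, Pleijel's theorem for Schr\"odinger operators, arXiv:2105.12450.

\bibitem{Cou} R.~Courant, Ein allgemeiner Satz zur Theorie der Eigenfunktionen selbstadjungierter Differentialausdr\"ucke, \emph{Nachr. Ges. Wiss. G\"ottingen} (1923), 81--84.

\bibitem{DFV} N.~De Ponti, S.~Farinelli and I.~Y. Violo, Pleijel nodal domain theorem in non-smooth setting, \emph{Trans. Amer. Math. Soc. Ser. B}; arXiv:2307.13983.

\bibitem{FH24} R.~L. Frank and B.~Helffer, On Courant and Pleijel theorems for sub-Riemannian Laplacians, arXiv:2402.13953.

\bibitem{FH26} R.~L. Frank and B.~Helffer, Pleijel's theorem for a class of degenerate elliptic operators, arXiv:2606.04951.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

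\bibitem{GHLS} K.~Gittins, A.~Hassannezhad, C.~L\'ena and D.~Sher, Nodal counts for the Robin problem on Lipschitz domains, arXiv:2411.11427.

\bibitem{HS} A.~Hassannezhad and D.~Sher, On Pleijel's nodal domain theorem for the Robin problem, arXiv:2303.08094.

\bibitem{Hen} A.~Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, 2006.

\bibitem{Len} C.~L\'ena, Pleijel's nodal domain theorem for Neumann and Robin eigenfunctions, \emph{Ann. Inst. Fourier} 69 (2019), 283--301; arXiv:1609.02331.

\bibitem{MP} E.~M\"uller-Pfeiffer, On the number of nodal domains for elliptic differential operators, \emph{J. London Math. Soc.} (2) 31 (1985), 91--100.

\bibitem{Ple} \AA.~Pleijel, Remarks on Courant's nodal line theorem, \emph{Comm. Pure Appl. Math.} 9 (1956), 543--550.

\bibitem{Pol} I.~Polterovich, Pleijel's nodal domain theorem for free membranes, \emph{Proc. Amer. Math. Soc.} 137 (2009), 1021--1024.

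\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\end{thebibliography}
}

\end{document}
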